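\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\mH}{\mathrm H}
\newcommand{\mL}{\mathrm L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Short proofs of $v$-representability and the Hohenberg--Kohn theorem]{Short proofs of $v$-representability and the Hohenberg--Kohn theorem for non-interacting fermions on the one-dimensional torus}
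\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Density functional theory, $v$-representability, Hohenberg--Kohn theorem, distributional potentials, Harnack inequality}
\subjclass[2020]{Primary: 81Q10; Secondary: 81V74, 34L40}

\begin{abstract}
We give a short and self-contained proof of a result of Carvalho Corso on non-interacting fermions on the one-dimensional torus with potentials in $\mH^{-1}$: the ground-state densities are exactly the strictly positive $\mH^1$ functions with the correct mass, and each of them determines its potential up to a constant. Positivity, with an explicit lower bound, follows from the single trial function $(|\phi|^2+\varepsilon)^{1/2}$. Uniqueness follows from testing the Schr\"odinger equation with a symmetric product of bump functions divided by the wave-function. No semigroups, nodal domain theorems, unique continuation, ODE theory or natural orbitals are needed.
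\end{abstract}

\maketitle

\section{Introduction}

The Kohn--Sham formulation of density functional theory \cite{HK64,KS65} replaces an interacting system by a non-interacting one with the same ground-state density. This presupposes that a potential producing the given density exists ($v$-representability) and is unique up to a constant (the Hohenberg--Kohn theorem).

On the torus $\T=\R/(2\pi\Z)$, both questions are settled if the potential may be any real distribution in $\mH^{-1}(\T)$. Sutter et al.\ \cite{SPR+24} showed that every strictly positive density in $\mH^1(\T)$ is ensemble $v$-representable. Carvalho Corso \cite{Cor25} proved that, without interaction, no other densities occur and the potential is unique. His proof of positivity combines a Perron--Frobenius theorem, approximation by bounded potentials, Courant's nodal domain theorem and a gluing construction. His proof of uniqueness uses natural orbitals, single excitations and a spectral description of $\mH^{-1}(\T)$ to show that the difference of two potentials is a continuous function, and then a matrix eigenvalue argument to show that it is constant.

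Other routes to parts of this result are known. The papers \cite{Cor26a,Cor26b} treat interacting fermions (on the torus, an odd number of them) by way of a many-body Perron--Frobenius theorem and unique continuation along the boundary. Positivity of the one-particle ground-state can also be obtained from the ODE theory of quasi-derivatives \cite{SS99}, or from the bijectivity of the Riccati map \cite{Kor03,KT05}. For potentials that are functions, a strictly positive density is known to force uniqueness. Lammert \cite[Section 4]{Lam18} proved this in the Kato class by dividing the Schr\"odinger equation locally by the wave-function, and Canc\`es et al.\ \cite[Theorem 2]{CDG+26} give a criterion of this kind based on commutation with the one-particle density matrix.

The purpose of this paper is to prove the full characterization and the uniqueness theorem directly from the variational principle. The proof has three parts.
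\begin{enumerate}[label=(\roman*)]
\item \emph{Positivity.} We add a constant $\varepsilon$ to the one-particle ground-state density. The potential energy is linear in the density, so it changes by exactly $\varepsilon v(1)$, however singular $v$ is. This limits the kinetic energy that can be saved, and the limit is a Harnack inequality. Non-degeneracy and strict positivity follow from it together.
\item \emph{Existence.} We follow the convexity argument of \cite{SPR+24}. Its last step is shortened by using the spectral gap in place of Lieb's theory of the density-matrix functional \cite{Lie83}.
\item \emph{Uniqueness.} We take Lammert's idea of dividing locally by the wave-function, but we divide the \emph{test function} instead of the equation. This makes sense for distributional potentials, and it shows at once that the difference of the potentials has derivative zero. One never has to prove that this difference is a function.
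\end{enumerate}

\section{Main results}

\subsection{Notation}
We write $\norm{\cdot}$ and $\inner{\cdot,\cdot}$ for $\mL^2$ norms and inner products, and a prime always denotes a derivative. Functions in $\mH^1(\T)$ are identified with their continuous representatives. The space of potentials $\mathcal V$ consists of the continuous linear functionals on $\mH^1(\T)$ that are real on real functions. A constant $c\in\R$ is identified with the functional $f\mapsto c\int_\T f$.

For $v\in\mathcal V$, let $h(v)=-\Delta+v$ be the self-adjoint operator with form
\[
q_v(\phi,\psi)=\inner{\phi',\psi'}+v(\overline\phi\psi),\qquad \phi,\psi\in\mH^1(\T),
\]
and put $q_v(\phi)=q_v(\phi,\phi)$. For $N\in\N$, let $H_N(v)$ be the sum of $N$ copies of $h(v)$, one in each variable, acting on $\mathcal H_N=\bigwedge^N\mL^2(\T)$. For $\Psi,\Phi\in\mathcal H_N$ we set
\[
\rho_{\Psi\Phi}(x)=N\int_{\T^{N-1}}\overline{\Psi(x,y)}\,\Phi(x,y)\dd y,\qquad \rho_\Psi=\rho_{\Psi\Psi},
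\]
with no integration if $N=1$.

An \emph{ensemble} is a finite family of weights $t_i>0$ with $\sum_i t_i=1$ and normalized $\Psi_i\in\mathcal H_N$. Its density is $\sum_i t_i\rho_{\Psi_i}$. As in \cite{SPR+24,Cor25}, mixed states are allowed: a \emph{ground-state density} of $H_N(v)$ is the density of an ensemble of ground-states. Finite ensembles suffice because the ground-state space is finite-dimensional (Section~\ref{sec:background}). Finally,
\[
\mathcal D_N=\Big\{\rho:\T\to(0,\infty)\ :\ \sqrt\rho\in\mH^1(\T),\ \int_\T\rho=N\Big\}.
\]
For a continuous and strictly positive $\rho$, the conditions $\sqrt\rho\in\mH^1(\T)$ and $\rho\in\mH^1(\T)$ are equivalent by the chain rule.

\subsection{Main results}
The next four statements are Theorem 2.1, Corollary 2.3, Theorem 2.4 and Theorem 2.5 of \cite{Cor25}. In the first one, we have made the lower bound explicit.

\begin{theorem}[One-particle ground-state]\label{thm:positive}
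Let $v\in\mathcal V$, let $\lambda_1$ be the lowest eigenvalue of $h(v)$, and set $K=v(1)-2\pi\lambda_1$. Then $K\ge0$, the eigenvalue $\lambda_1$ is simple, and its normalized eigenfunction $\phi_1$ can be chosen so that
\[
\phi_1(x)\ge(2\pi)^{-1/2}\,\ee^{-\sqrt{\pi K}}\qquad\text{for all }x\in\T.
\]
\end{theorem}

\begin{corollary}[Necessary conditions]\label{cor:necessary}
For $N\in\N$ and $v\in\mathcal V$, every ground-state density $\rho$ of $H_N(v)$ satisfies $\rho\ge\phi_1^2$ and belongs to $\mathcal D_N$.
\end{corollary}

\begin{theorem}[Representable densities]\label{thm:rep}
Let $N\in\N$. The set of all ground-state densities of the operators $H_N(v)$, $v\in\mathcal V$, is $\mathcal D_N$.
\end{theorem}

\begin{theorem}[Hohenberg--Kohn theorem]\label{thm:HK}
Let $N\in\N$ and $v,\tilde v\in\mathcal V$. If $H_N(v)$ and $H_N(\tilde v)$ have a ground-state density in common, then $\tilde v-v$ is a real constant.
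\end{theorem}

\subsection{Outline of the paper}
Section~\ref{sec:background} recalls the construction of the operators. Theorem~\ref{thm:positive} and Corollary~\ref{cor:necessary} are proved in Section~\ref{sec:positive}, Theorem~\ref{thm:rep} in Section~\ref{sec:rep}, and Theorem~\ref{thm:HK} in Section~\ref{sec:HK}. The last two proofs are independent of each other. Apart from the standard material of Section~\ref{sec:background}, the only theorem we quote is a form of the Hahn--Banach theorem. We close with some remarks in Section~\ref{sec:conclusion}.

\section{Mathematical background}\label{sec:background}

\subsection{The one-particle operator}
For $f,g\in\mH^1(\T)$ we have
\begin{equation}\label{eq:sobolev}
\norm{f}_{\mL^\infty}^2\lesssim\norm f\,\norm f_{\mH^1},\qquad
\norm{fg}_{\mH^1}\lesssim\norm f_{\mL^\infty}\norm g_{\mH^1}+\norm g_{\mL^\infty}\norm f_{\mH^1}.
\end{equation}
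Hence $|v(|f|^2)|\lesssim\norm f^{1/2}\norm f_{\mH^1}^{3/2}$, so $v$ is form-bounded with respect to $-\Delta$ with relative bound zero. The form $q_v$ is therefore closed and bounded below on $\mH^1(\T)$, and it defines $h(v)$ \cite[Theorem X.17]{RS75}. Since $\mH^1(\T)$ embeds compactly in $\mL^2(\T)$, there is an orthonormal basis of eigenfunctions $\phi_k\in\mH^1(\T)$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$ tending to infinity.

\subsection{The $N$-particle operator}
The form of $h(v)$ acting in the first variable is $\int q_v(\Psi(\cdot,y),\Phi(\cdot,y))\dd y$. Summing over the variables, we see that $H_N(v)$ has form domain $\mathcal Q_N=\mathcal H_N\cap\mH^1(\T^N)$. For $\Psi,\Phi\in\mathcal Q_N$, the integral defining $\rho_{\Psi\Phi}$ converges in $\mH^1(\T)$ by \eqref{eq:sobolev} and Cauchy--Schwarz. Thus $\rho_{\Psi\Phi}\in\mH^1(\T)$, the functional $v$ commutes with the integral, and by antisymmetry the form of $H_N(v)$ is
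\begin{equation}\label{eq:form}
Q_v(\Psi,\Phi)=\inner{\nabla\Psi,\nabla\Phi}+v(\rho_{\Psi\Phi}).
\end{equation}
We put $Q_v(\Psi)=Q_v(\Psi,\Psi)$.

For a set $J=\{j_1<\dots<j_n\}\subset\N$, let $S_J=(n!)^{-1/2}\det(\phi_{j_k}(x_l))_{k,l}$, with $S_\emptyset=1$. The Slater determinants $S_J$ with $|J|=N$ form an orthonormal eigenbasis of $H_N(v)$. Their eigenvalues are $\lambda_J=\sum_{j\in J}\lambda_j$, and only finitely many of these lie below any given level. So the ground-state space $\mathcal G(v)$ is spanned by the finitely many $S_J$ with minimal $\lambda_J$. In particular, \emph{every ground-state is continuous on $\T^N$}, and there is a gap above the ground-state energy.

\section{Positivity and non-degeneracy of the ground-state}\label{sec:positive}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $\phi$ be any eigenfunction for $\lambda_1$, possibly complex-valued. For $\varepsilon>0$, set
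\[
\psi=(|\phi|^2+\varepsilon)^{1/2}\in\mH^1(\T).
\]
Since $\psi^2=|\phi|^2+\varepsilon$ and $q_v(\phi)=\lambda_1\norm\phi^2$, the variational principle gives
\[
0\le q_v(\psi)-\lambda_1\norm\psi^2=\norm{\psi'}^2-\norm{\phi'}^2+\varepsilon K.
\]
From $\psi\psi'=\operatorname{Re}(\overline\phi\phi')$ we get $|\psi'|^2\le|\phi'|^2(1-\varepsilon/\psi^2)$, and so
\[
|\phi'|^2-|\psi'|^2\ \ge\ \varepsilon\,\frac{|\phi'|^2}{\psi^2}\ \ge\ \varepsilon\,|(\log\psi)'|^2 .
\]
Together, the two displays yield
\begin{equation}\label{eq:log}
\norm{(\log\psi)'}^2\le K.
\end{equation}
In particular $K\ge 0$. Any two points $x,y\in\T$ are joined by an arc of length at most $\pi$, so Cauchy--Schwarz gives $\log\psi(y)-\log\psi(x)\le\sqrt{\pi K}$. Exponentiating and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:harnack}
|\phi(y)|\le\ee^{\sqrt{\pi K}}\,|\phi(x)|\qquad\text{for all }x,y\in\T.
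\end{equation}

Thus no eigenfunction for $\lambda_1$ has a zero. The linear map $\phi\mapsto\phi(0)$ is then injective on the eigenspace, so $\lambda_1$ is simple. Because $v$ is real, $\phi_1$ can be chosen real, and hence positive. The lower bound follows from \eqref{eq:harnack} and $\max\phi_1\ge(2\pi)^{-1/2}$.
\end{proof}

\begin{remark}[Origin of the estimate]
The pointwise inequality above is a case of the convexity inequality for gradients \cite[Theorem 7.8]{LL01}, with its remainder kept. Deriving a Harnack inequality from a bound on the gradient of the logarithm is an idea of Moser \cite{Mos61}. Once $\phi_1>0$ is known, testing its equation with $1/\phi_1$ gives the Riccati identity $\norm{\phi_1'/\phi_1}^2=K$ (cf.\ \cite{KT05}), so the constant in \eqref{eq:log} is sharp.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:necessary}]
By convexity, it is enough to treat $\rho=\rho_\Psi$ for a normalized ground-state $\Psi=\sum_Jc_JS_J$, where $J$ runs over the sets with minimal $\lambda_J$. Each such $J$ contains $1$. Otherwise, replacing one of its elements by $1$ would lower $\lambda_J$, since $\lambda_1<\lambda_2$. Expanding the determinants along the first variable, we find
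\[
\sqrt N\,\Psi(x,\cdot)=\phi_1(x)\sum_Jc_JS_{J\setminus\{1\}}+\sum_J\sum_{j\in J\setminus\{1\}}\pm\, c_J\,\phi_j(x)\,S_{J\setminus\{j\}} .
\]
The determinants in the first sum are orthonormal and omit $\phi_1$, while those in the second sum all contain $\phi_1$. The two sums are therefore orthogonal, and
\[
\rho_\Psi(x)=N\norm{\Psi(x,\cdot)}^2\ge\phi_1(x)^2\sum_J|c_J|^2=\phi_1(x)^2>0 .
\]
Since $\rho_\Psi\in\mH^1(\T)$ and $\int_\T\rho_\Psi=N$, we conclude that $\rho_\Psi\in\mathcal D_N$.
\end{proof}

\section{Existence of a representing potential}\label{sec:rep}

We use the following consequence of the Hahn--Banach theorem \cite[Chapter I, Lemma 2.1 and Proposition 5.2]{ET99}. If $Y$ is a real normed space and $f:Y\to[0,\infty]$ is convex and bounded near $0$, then there is a continuous linear functional $\ell$ such that $f(\eta)\ge f(0)+\ell(\eta)$ for all $\eta\in Y$.

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
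In view of Corollary~\ref{cor:necessary}, it remains to represent a given $\rho\in\mathcal D_N$. Let $Y$ be the space of real functions in $\mH^1(\T)$ with integral zero. For $\sigma\in\rho+Y$, let $T(\sigma)\in[0,\infty]$ be the infimum of $\sum_it_i\norm{\nabla\Psi_i}^2$ over all ensembles in $\mathcal Q_N$ with density $\sigma$. Ensembles can be mixed, so $T$ is convex.

\emph{Step 1: the potential.} For $\sigma\in\mathcal D_N$, consider the orbitals of Harriman and Lieb \cite{Har81,Lie83},
\[
\chi_k=(\sigma/N)^{1/2}\ee^{\mathrm ik\theta},\qquad \theta(x)=\frac{2\pi}N\int_0^x\sigma,\qquad k=1,\dots,N.
\]
They lie in $\mH^1(\T)$ because $\theta(2\pi)=2\pi$, and the change of variables $x\mapsto\theta$ shows that they are orthonormal. Their Slater determinant has density $\sigma$, so
\[
T(\sigma)\le\sum_{k=1}^N\norm{\chi_k'}^2\le\int_\T\Big(\frac{|\sigma'|^2}{4\sigma}+4\pi^2\sigma^3\Big)\dd x .
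\]
Since $\min\rho>0$ and $\mH^1(\T)$ embeds in $C(\T)$, it follows that $T$ is bounded near $\rho$. Apply the result quoted above to $f(\eta)=T(\rho+\eta)$, and define $v\in\mathcal V$ by $v=-\ell$ on $Y$ and $v(1)=0$. Then $\rho$ minimizes $T+v$ on $\rho+Y$. If $\Psi$ is a normalized ground-state of $H_N(v)$, its energy $E$ therefore satisfies
\begin{equation}\label{eq:E}
E=\norm{\nabla\Psi}^2+v(\rho_\Psi)\ge T(\rho_\Psi)+v(\rho_\Psi)\ge T(\rho)+v(\rho).
\end{equation}

\emph{Step 2: the state.} Let $P$ be the orthogonal projection onto $\mathcal G(v)$, and let $\kappa>0$ be the gap above $E$. By \eqref{eq:E}, for each $\delta>0$ there is an ensemble with density $\rho$ and $\sum_it_iQ_v(\Psi_i)\le E+\delta$. Consequently,
\[
\sum_it_i\norm{\Psi_i-P\Psi_i}^2\le\delta/\kappa .
\]
Thus $\Gamma_\delta=\sum_it_i|P\Psi_i\rangle\langle P\Psi_i|$ is a non-negative operator on $\mathcal G(v)$ with trace in $[1-\delta/\kappa,1]$. Its density $\rho_{\Gamma_\delta}=\sum_it_i\rho_{P\Psi_i}$ satisfies
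\[
\norm{\rho-\rho_{\Gamma_\delta}}_{\mL^1}\le N\sum_it_i\big\lVert|\Psi_i|^2-|P\Psi_i|^2\big\rVert_{\mL^1}\le2N\sum_it_i\norm{\Psi_i-P\Psi_i}\le2N\sqrt{\delta/\kappa}.
\]
Since $\mathcal G(v)$ is finite-dimensional, $\Gamma_\delta$ converges along a sequence $\delta\to0$ to some $\Gamma\ge0$ of trace one. The density depends linearly, and hence continuously, on the operator, so $\rho_\Gamma=\rho$. Diagonalizing $\Gamma$ gives an ensemble of ground-states with density $\rho$.
\end{proof}

\section{The Hohenberg--Kohn theorem}\label{sec:HK}

Dividing by the wave-function does not require control of its zero set. It is enough to have, for each position of the first particle, one configuration at which the wave-function does not vanish. This is Lammert's observation \cite{Lam18}, and the next lemma adapts it to distributions.

\begin{lemma}[Local division]\label{lem:division}
Let $\Psi\in\mathcal Q_N$ be continuous, with $\rho_\Psi>0$ everywhere. If $u\in\mathcal V$ satisfies $u(\rho_{\Psi\Phi})=0$ for all $\Phi\in\mathcal Q_N$, then $u$ is constant.
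\end{lemma}

\begin{proof}
Fix $a\in\T$. Since $\rho_\Psi(a)>0$, there is a $y$ with $\Psi(a,y)\ne0$. So the open, permutation-invariant set $\Omega=\{\Psi\neq0\}$ contains a product of open arcs $I_1\times\dots\times I_N$ with $a\in I_1$. Given $g\in C_c^\infty(I_1)$, let $f_1=g'$, and for $j\ge2$ choose $f_j\in C_c^\infty(I_j)$ with $\int f_j=1$. Set
\[
F(x_1,\dots,x_N)=\frac1{N!}\sum_{p}\prod_{j=1}^Nf_{p(j)}(x_j),\qquad
\Phi=\begin{cases}F/\overline\Psi&\text{on }\Omega,\\0&\text{elsewhere},\end{cases}
\]
where $p$ runs over the permutations of $\{1,\dots,N\}$.

The function $F$ is symmetric and belongs to $C_c^\infty(\Omega)$. Hence $\Phi$ is antisymmetric. Moreover, $|\Psi|$ is bounded away from zero near the support of $F$, so $\Phi\in\mH^1(\T^N)$ by the quotient rule. Since $\int f_1=0$, only the $(N-1)!$ permutations with $p(1)=1$ contribute to
\[
\rho_{\Psi\Phi}(x)=N\int_{\T^{N-1}}F(x,y)\dd y=g'(x).
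\]
Therefore $u(g')=0$ for every $g\in C_c^\infty(I_1)$. In other words, the distributional derivative of $u$ vanishes near $a$. As $a$ is arbitrary and $\T$ is connected, $u$ is a constant distribution. By density of $C^\infty(\T)$, it is the same constant as a functional on $\mH^1(\T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HK}]
We begin with the variational argument of \cite{HK64}. After adding constants to $v$ and $\tilde v$, we may assume that both ground-state energies are zero. Put $u=\tilde v-v$, and write the common density as $\rho=\sum_it_i\rho_{\Psi_i}$ with an ensemble in $\mathcal G(v)$. By \eqref{eq:form},
\[
u(\rho)=\sum_it_i\big(Q_{\tilde v}(\Psi_i)-Q_v(\Psi_i)\big)=\sum_it_iQ_{\tilde v}(\Psi_i)\ge0 .
\]
Exchanging $v$ and $\tilde v$ gives $u(\rho)\le0$. Hence every $Q_{\tilde v}(\Psi_i)$ vanishes, and $\Psi=\Psi_1$ is a ground-state of both operators. Subtracting the two Schr\"odinger equations, we get
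\[
u(\rho_{\Psi\Phi})=Q_{\tilde v}(\Psi,\Phi)-Q_v(\Psi,\Phi)=0\qquad\text{for all }\Phi\in\mathcal Q_N.
\]
The function $\Psi$ is continuous by Section~\ref{sec:background}, and $\rho_\Psi>0$ by Corollary~\ref{cor:necessary}. So $u$ is constant by Lemma~\ref{lem:division}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that the ground-state densities of non-interacting fermions on $\T$ are exactly the elements of $\mathcal D_N$, and that each comes from a unique potential modulo constants. Two comments on the scope of the argument are in order.
\begin{enumerate}[label=(\roman*)]
\item Lemma~\ref{lem:division} does not refer to a Hamiltonian, and a fixed interaction cancels when two Schr\"odinger equations are subtracted. So the proof of Theorem~\ref{thm:HK} also applies to an interacting system with form domain $\mathcal Q_N$ whenever a common ground-state is continuous and has a strictly positive density. We have verified these two properties only in the absence of interaction.
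\item We have not revisited the complementary results of \cite{Cor25} on the smoothness of the one-particle Kohn--Sham map and on excited states. Neither is needed for the theorems above. Representability is meant here in the ensemble sense, as in \cite{Cor25}; the later refinement to pure states can be found in \cite{Cor26a}.
\end{enumerate}

\end{document}
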